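\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\pf{\noindent{\it Proof.} }
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\begin{center}
{\Large \bf Coincident Root Loci and the\\[4pt] Arithmetically Cohen--Macaulay Property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm

\noindent{\bf Abstract.} For a partition $\lambda$ of $n$, the coincident root locus $X_\lambda$ is the projective variety of binary forms of degree $n$ whose roots have multiplicities $\lambda$. Its study goes back to Cayley, and its syzygies are known for only a few families. Recently, Raicu, Sam, Weyman and Yang treated the partitions with equal parts and found that $X_\lambda$ is then arithmetically Cohen--Macaulay only in trivial cases. In this paper, we decide this property for every partition. We prove that $X_\lambda$ is arithmetically Cohen--Macaulay if and only if it is the rational normal curve, its tangent developable, the discriminant hypersurface or the whole space. Local obstructions reduce the problem to two infinite families. The first is excluded by a cohomology class that does not come from a line bundle, and the second by an inequality between two coefficients of the Hilbert polynomial. We also obtain the classification for forms in three or more variables.

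\vskip 2mm
\noindent{\bf Keywords}: Binary forms, Coincident root loci, Partitions, Cohen--Macaulay rings, Hilbert series, Null cone

\vskip 2mm
\noindent{\bf AMS Classifications}: 13C14, 13D40, 14M05, 05A17

\section{Introduction}

Cayley \cite{Cayley} asked for the conditions under which the roots of a binary form coincide according to a given pattern. The forms with a given pattern constitute a projective variety, called a coincident root locus. Raicu, Sam, Weyman and Yang \cite{RSWY} describe the determination of the equations and syzygies of these varieties as a fundamental problem that is still largely open. A basic part of it is to decide when the length of the minimal free resolution equals the codimension, that is, when the locus is arithmetically Cohen--Macaulay. As far as we know, this has been decided only for particular families of patterns. Here we settle it for all of them.

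We work over $\C$. Let $\lambda=(\lambda_1,\ldots,\lambda_e)$ be a partition of $n$ with $e$ parts, and let $m_j=m_j(\lambda)$ be the number of parts equal to $j$. Exponents indicate repeated parts, so that $(3,2^2,1)=(3,2,2,1)$. We regard a nonzero form
\[F=a_0x^n+a_1x^{n-1}y+\cdots+a_ny^n\]
as a point of $\PP^n$.

\begin{defi}
The coincident root locus $X_\lambda\subset\PP^n$ is the variety of forms $L_1^{\lambda_1}\cdots L_e^{\lambda_e}$, where the $L_i$ are linear forms, not necessarily distinct. Its homogeneous coordinate ring is denoted by $B_\lambda$. We call $X_\lambda$ arithmetically Cohen--Macaulay {\rm(ACM)} if $B_\lambda$ is a Cohen--Macaulay ring.
\end{defi}

The locus $X_\lambda$ has dimension $e$. For example, $X_{(1^n)}=\PP^n$, $X_{(2,1^{n-2})}$ is the discriminant hypersurface, and $X_{(n)}$ is the rational normal curve. These three are classically ACM. So is $X_{(n-1,1)}$, the tangent developable of the rational normal curve. A proof, together with a description of its syzygies, is given by Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW}.

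\begin{thm}[see \cite{AFPRW}]\label{tangent}
For $n\geq3$, the ring $B_{(n-1,1)}$ is Gorenstein, and in particular Cohen--Macaulay.
\end{thm}

Weyman \cite{Weyman} studied the ideals of the loci $X_{(p,1^{n-p})}$, and Abdesselam and Chipalkatti \cite{AC1,AC2} studied partitions with two parts. Chipalkatti \cite{Chipalkatti} described the normalization and the singular locus of $X_\lambda$ in general (see also Kurmann \cite{Kurmann}), and computed the resolutions for $(3,2)$ and $(3,3)$. In 2026, the case of equal parts was resolved in \cite[Theorem 1.1]{RSWY}.

\begin{thm}[Raicu--Sam--Weyman--Yang]\label{equal}
For $a,b\geq2$, the ideal of $X_{(a^b)}$ has a linear resolution and projective dimension $ab-1$. In particular, $X_{(a^b)}$ is not ACM.
\end{thm}

An ACM variety is Cohen--Macaulay, meaning that all its local rings are. Brookner, Corwin, Etingof and Sam \cite[Question 1.1(ii)]{BCES} asked when $X_\lambda$ has this weaker property. They state the question for the affine chart $a_0\neq0$, whose $SL_2$-translates cover $X_\lambda$. The following is part of \cite[Theorem 1.2]{BCES}, where the positive assertion in (1) is due to Etingof, Gorsky and Losev \cite{EGL}.

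\begin{thm}[Etingof--Gorsky--Losev, Brookner--Corwin--Etingof--Sam]\label{known-local}
\leavevmode
\begin{itemize}
\item[{\rm(1)}] For $b\geq2$ and $r,s\geq1$, the locus $X_{(b^r,1^s)}$ is Cohen--Macaulay if and only if $b=2$ or $s<b$.
\item[{\rm(2)}] The locus $X_\lambda$ is not Cohen--Macaulay if $\lambda$ has at least four different part sizes, or three part sizes $a>b>c$ with $a\neq b+c$.
\end{itemize}
\end{thm}

Etingof and Rains \cite{ER} continued the study of these affine rings. Thus there are many Cohen--Macaulay loci, of arbitrarily large dimension and codimension. Our main result says that, in contrast, the four ACM examples above are the only ones.

\begin{thm}\label{main}
Let $\lambda$ be a partition of $n$. Then $X_\lambda$ is ACM if and only if $\lambda$ is one of
\[(n),\qquad (n-1,1),\qquad (2,1^{n-2}),\qquad (1^n).\]
\end{thm}

In view of Theorem \ref{known-local}(1), local arguments cannot suffice to prove this. We use two global obstructions, and the first is cohomological.

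\begin{thm}\label{picard}
Let $\lambda=((b+1)^m,b^r,1^s)$, where $b\geq2$, $m\geq0$ and $r,s\geq1$. Assume that $b\geq3$ or $s=1$. If $X_\lambda$ is Cohen--Macaulay, then
\[H^2(X_\lambda,\OO_{X_\lambda})\neq0,\]
and hence $B_\lambda$ has depth at most $3$.
\end{thm}

For instance, when $1\leq s<b$, the variety $X_{(b^r,1^s)}$ is Cohen--Macaulay of dimension $r+s$, and yet its coordinate ring has depth at most $3$. The second obstruction is numerical. It applies to the forms with several double roots.

\begin{thm}\label{double}
For $r,s\geq2$, no ACM subscheme of $\PP^{2r+s}$ has the same dimension and the same two leading coefficients of the Hilbert polynomial as $X_{(2^r,1^s)}$. In particular, $X_{(2^r,1^s)}$ is not ACM.
\end{thm}

Theorem \ref{main} specializes to two classical families. The locus $X_{(n-s,1^s)}$ is the union of the osculating $s$-planes of the rational normal curve. The null cone of binary forms of degree $n$ is the affine cone over $X_{(p,1^{n-p})}$ with $p=\lfloor n/2\rfloor+1$.

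\begin{cor}
For $2\leq s\leq n-3$, the $s$-th osculating variety of the rational normal curve of degree $n$ is not ACM. The reduced null cone of binary forms of degree $n\geq2$ is Cohen--Macaulay if and only if $n\leq4$.
\end{cor}

The same question can be asked in more variables. For a vector space $V$, let $X_\lambda(V)$ be the projective variety of products $L_1^{\lambda_1}\cdots L_e^{\lambda_e}\in\Sym^nV$ with $L_i\in V$. When $\dim V\geq3$ the problem is much easier, and we include the answer to make the classification complete.

\begin{thm}\label{several}
If $\dim V\geq3$, then $X_\lambda(V)$ is ACM if and only if $\lambda=(n)$ or $\lambda=(1,1)$.
\end{thm}

The remaining sections are arranged in the following way. In Section 2, we describe the local structure of $X_\lambda$. In Section 3, we use Hilbert series to restrict the partitions for which $X_\lambda$ can be Cohen--Macaulay. Sections 4 and 5 contain the proofs of Theorems \ref{picard} and \ref{double}. Theorems \ref{main} and \ref{several} are proved in Section 6, and Section 7 lists some questions that remain. Theorems \ref{equal} and \ref{known-local} are not used in the proofs, and no computer calculation is needed.

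\section{Decompositions and slices}

This section expresses the singularities of $X_\lambda$ in terms of the ways of grouping the parts of $\lambda$. This is the formal neighborhoods method of \cite{BCES,EGL}.

We use the following standard facts (see \cite{Eisenbud}). If $X\subset\PP^n$ is ACM of dimension $e$, then $X$ is Cohen--Macaulay and $H^i(X,\OO_X)=0$ for $0<i<e$. The Cohen--Macaulay property can be tested on analytic germs. For a positively graded ring it can be tested at the vertex. We also need a theorem of Hartshorne \cite{Hartshorne-conn}, \cite[Theorem 18.12]{Eisenbud}.

\begin{thm}[Hartshorne]\label{connected}
A Cohen--Macaulay germ of dimension $e$ is not the union of two closed subgerms of pure dimension $e$ whose intersection has dimension at most $e-2$.
\end{thm}

The normalization of $X_\lambda$ is the finite birational map
\[\nu\colon Y_\lambda=\prod_j\PP^{m_j}\longrightarrow X_\lambda,\qquad (G_j)_j\longmapsto\prod_jG_j^{\,j},\]
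where $G_j$ is a form of degree $m_j$ \cite{Chipalkatti}. Put $\mathcal Q=\nu_*\OO_{Y_\lambda}/\OO_{X_\lambda}$.

For a partition $\alpha$ of $N$ with $\ell$ parts, let $M_\alpha$ be the affine variety of monic polynomials $\prod_i(z-\xi_i)^{\alpha_i}$. Thus $M_\lambda$ is the chart $a_0\neq0$ of $X_\lambda$. Set
\[p_k=\alpha_1\xi_1^k+\cdots+\alpha_\ell\xi_\ell^k,\]
and let $Z_\alpha\subset M_\alpha$ be the locus $p_1=0$. Translating the roots gives $M_\alpha\cong\C\times Z_\alpha$.

The ring $R_\alpha=\C[Z_\alpha]$ has dimension $\ell-1$. It is generated by $p_2,\ldots,p_N$ and graded by $\deg p_k=k$. Since the $\alpha_i$ are positive, the Vandermonde determinant shows that $p_1=\cdots=p_\ell=0$ forces all $\xi_i$ to vanish. Hence $p_2,\ldots,p_\ell$ is a homogeneous system of parameters of $R_\alpha$. The normalization $\widetilde R_\alpha$ consists of the elements of $\C[\xi_1,\ldots,\xi_\ell]/(p_1)$ that are invariant under permutations of roots with equal multiplicity. Writing $H(\,\cdot\,)$ for the Hilbert series in $q$, we have
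\begin{equation}\label{normal-series}
H(\widetilde R_\alpha)=(1-q)\prod_j\prod_{i=1}^{m_j(\alpha)}\frac1{1-q^i}.
\end{equation}

\begin{defi}
Let $\mu=(\mu_1,\ldots,\mu_l)$ be a partition of $n$. A $\mu$-decomposition of $\lambda$ is a sequence $(\lambda^{(1)},\ldots,\lambda^{(l)})$ of partitions, called blocks, such that $\lambda^{(j)}$ is a partition of $\mu_j$ and the parts of all the blocks together are the parts of $\lambda$. The slice $Z_{\lambda,\mu}$ is the reduced union
\[Z_{\lambda,\mu}=\bigcup Z_{\lambda^{(1)}}\times\cdots\times Z_{\lambda^{(l)}}\ \subset\ Z_{(1^{\mu_1})}\times\cdots\times Z_{(1^{\mu_l})},\]
taken over all $\mu$-decompositions of $\lambda$.
\end{defi}

For example, $\lambda=(3,2,2,1)$ has two $(4,4)$-decompositions, and
\begin{equation}\label{two-surfaces}
Z_{(3,2,2,1),(4,4)}=\bigl(Z_{(3,1)}\times Z_{(2,2)}\bigr)\cup\bigl(Z_{(2,2)}\times Z_{(3,1)}\bigr).
\end{equation}
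The curves $Z_{(3,1)}$ and $Z_{(2,2)}$ meet only at the origin. So this slice consists of two surfaces with a single common point, and it is not Cohen--Macaulay by Theorem \ref{connected}.

\begin{lem}\label{slice}
Let $F\in X_\lambda$ have $l$ distinct roots, with multiplicities $\mu_1,\ldots,\mu_l$. Then the germ of $X_\lambda$ at $F$ is isomorphic to the germ of $\C^l\times Z_{\lambda,\mu}$ at the origin. In particular, if $X_\lambda$ is Cohen--Macaulay, then so is $Z_{\lambda,\mu}$.
\end{lem}

\pf By the action of $SL_2$, we may assume that $F=\prod_j(z-\zeta_j)^{\mu_j}$ with distinct $\zeta_j\in\C$. A monic polynomial near $F$ factors uniquely as $f_1\cdots f_l$ with $f_j$ monic and near $(z-\zeta_j)^{\mu_j}$. The coefficients of the $f_j$ are local analytic coordinates, since the factors are coprime. The product lies in $X_\lambda$ exactly when there is a $\mu$-decomposition with $f_j\in M_{\lambda^{(j)}}$ for all $j$. Separating off the mean of the roots of each $f_j$ gives the assertion. \qed

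\medskip
When $l=e$, the slice is a point. Hence $X_\lambda$ is smooth at the forms with $e$ distinct roots, the roots are local coordinates there, and $\nu$ is an isomorphism over this open set. The next lemma treats $l=e-1$.

\begin{lem}\label{divisor}
Let $\mu$ be obtained from $\lambda$ by replacing two parts $u,v$ with $u+v$, and put $\beta=m_{u+v}(\lambda)+1$. Then $\lambda$ has exactly $\beta$ $\mu$-decompositions. Each of them has one block $(u,v)$, and its other blocks have one part. The length of $\mathcal Q$ at the generic point of $X_\mu$ is
\begin{equation}\label{delta}
\delta_\mu=\begin{cases}2\beta-1,&\text{if }u\neq v,\\ \beta-1,&\text{if }u=v.\end{cases}
\end{equation}
\end{lem}

\pf A $\mu$-decomposition has one block $(u',v')$ with two parts, and its other blocks have one part. Comparing parts gives the equality of multisets
\[\{u,v,u'+v'\}=\{u',v',u+v\}.\]
The largest elements agree, so $u'+v'=u+v$ and $\{u',v'\}=\{u,v\}$. This block can be placed at any of the $\beta$ parts of $\mu$ equal to $u+v$.

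Thus $Z_{\lambda,\mu}$ is a union of $\beta$ copies of the curve $Z_{(u,v)}$, lying in different factors. On this curve we may write $\xi_1=v\tau$ and $\xi_2=-u\tau$. Then
\[p_2=uv(u+v)\tau^2,\qquad p_3=uv(v^2-u^2)\tau^3.\]
Hence $R_{(u,v)}=\C[\tau^2,\tau^3]$ if $u\neq v$. If $u=v$, then $R_{(u,v)}=\C[\tau^2]$, which is normal. The colength of $\C[Z_{\lambda,\mu}]$ in its normalization is therefore $\beta-1$, from the gluing of the origins, plus $\beta$ when the branches are cusps. By Lemma \ref{slice}, near a general point of $X_\mu$ the sheaf $\mathcal Q$ has a filtration with this many quotients, each isomorphic to $\OO_{X_\mu}$. \qed

\section{Local obstructions}

The aim of this section is the following necessary condition. Its first assertion also follows from Theorem \ref{known-local}(2), and we give a direct proof.

\begin{prop}\label{local}
Suppose that $X_\lambda$ is Cohen--Macaulay, that $1$ is a part of $\lambda$, and that $\lambda\neq(1^n)$. Then
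\[\lambda=((b+1)^m,b^r,1^s)\]
for some $b\geq2$, $m\geq0$ and $r,s\geq1$. Moreover, if $b=2$ and $s\geq2$, then $m=0$.
\end{prop}

For a partition $\alpha$ with $\ell\geq3$ parts, define the polynomial
\[h_\alpha(q)=H(R_\alpha)\prod_{i=2}^{\ell}(1-q^i).\]
Such numerators were examined by computer in \cite{BCES}. We need only their value and derivative at $q=1$, and these are determined by Lemma \ref{divisor}.

\begin{lem}\label{moments}
We have
\[h_\alpha(1)=\frac{\ell!}{\prod_jm_j(\alpha)!},\qquad \frac{h_\alpha'(1)}{h_\alpha(1)}=\sum_{i<k}\gamma_{ik},\]
where, with $\beta_{ik}=m_{\alpha_i+\alpha_k}(\alpha)+1$,
\[\gamma_{ik}=\begin{cases}\frac52-\frac1{\beta_{ik}},&\text{if }\alpha_i\neq\alpha_k,\\[4pt] 2-\frac2{\beta_{ik}},&\text{if }\alpha_i=\alpha_k.\end{cases}\]
\end{lem}

\pf Put $\epsilon=1-q$ and $\omega(\alpha)=1/\prod_jm_j(\alpha)!$. Let $P$ be the number of pairs $i<k$ with $\alpha_i\neq\alpha_k$. By \eqref{normal-series}, the product $H(\widetilde R_\alpha)\prod_{i=2}^\ell(1-q^i)$ is a $q$-multinomial coefficient. This is a palindromic polynomial of degree $P$, so it equals
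\[\ell!\,\omega(\alpha)\Bigl(1-\frac P2\epsilon+O(\epsilon^2)\Bigr).\]

The module $\widetilde R_\alpha/R_\alpha$ is supported on the divisors $Z_\mu$, where $\mu$ arises from $\alpha$ by merging two parts. Its generic length along $Z_\mu$ is $\delta_\mu$. By \eqref{normal-series}, the leading term of $H(R_\mu)$ at $q=1$ is $\omega(\mu)\epsilon^{2-\ell}$. Taking a graded prime filtration, we get
\[H(\widetilde R_\alpha/R_\alpha)=\sum_\mu\delta_\mu\,\omega(\mu)\,\epsilon^{2-\ell}+O(\epsilon^{3-\ell}).\]
It follows that
\[h_\alpha(q)=\ell!\,\omega(\alpha)\Bigl(1-\Bigl(\frac P2+\sum_\mu\delta_\mu\frac{\omega(\mu)}{\omega(\alpha)}\Bigr)\epsilon+O(\epsilon^2)\Bigr).\]

Suppose that $\mu$ merges $u$ and $v$. The ratio $\omega(\mu)/\omega(\alpha)$ is $m_um_v/\beta$ if $u\neq v$, and $m_u(m_u-1)/\beta$ if $u=v$. By \eqref{delta}, each pair of unequal parts contributes $\frac12+(2\beta-1)/\beta$ to the coefficient of $-\epsilon$ in the bracket. Each pair of equal parts contributes $2(\beta-1)/\beta$. \qed

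\medskip
For example, $Z_{(2,1,1)}$ is the swallowtail, a hypersurface of degree $12$ in the variables $p_2,p_3,p_4$. So $h_{(2,1,1)}=1+q^4+q^8$, with value $3$ and derivative $12$ at $q=1$. The lemma gives $3$ and $3(\frac32+\frac32+1)=12$.

Write $f\preceq g$ if every coefficient of $g-f$ is nonnegative. If $\alpha$ is a partition of $N$ and $R_\alpha$ is Cohen--Macaulay, then $h_\alpha$ is the Hilbert series of $R_\alpha/(p_2,\ldots,p_\ell)$. This quotient is generated by $p_{\ell+1},\ldots,p_N$, so that
\begin{equation}\label{bound}
0\preceq h_\alpha(q)\preceq\prod_{i=\ell+1}^{N}\frac1{1-q^i}.
\end{equation}

\begin{lem}\label{three}
The condition \eqref{bound} fails, and hence $Z_\alpha$ is not Cohen--Macaulay, in each of the following cases{\rm:}
\begin{itemize}
\item[{\rm(1)}] $\alpha=(a,b,c)$ with $a>b>c$ and $a\neq b+c${\rm;}
\item[{\rm(2)}] $\alpha=(3,2,1,1)${\rm;}
\item[{\rm(3)}] $\alpha=(3,3,2,1)$.
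\end{itemize}
\end{lem}

\pf If \eqref{bound} holds, then $h_\alpha'(1)$ is at least the sum of the $h_\alpha(1)$ smallest exponents occurring in the product in \eqref{bound}, counted with multiplicity. Lemma \ref{moments} gives the following values.
\[\begin{array}{c|c|c|c|l|c}
\alpha&h_\alpha(1)&\sum\gamma_{ik}&h'_\alpha(1)&\text{smallest exponents}&\text{sum}\\ \hline
(a,b,c)&6&9/2&27&0,4,5,6,7,8&30\\
(3,2,1,1)&12&19/2&114&0,5,6,7,10,11,12,12,13,14,15,16&121\\
(3,3,2,1)&12&49/6&98&0,5,6,7,8,9,10,11,12,12,13,13&106
\end{array}\]
In every row, $h'_\alpha(1)$ is less than the sum. \qed

\medskip
\noindent{\it Proof of Proposition \ref{local}.} Let $a>b$ be the two largest part sizes of $\lambda$, and suppose that there is a part $c<b$. We claim that $a=b+c$.

Let $\mu$ be obtained by merging three parts $a,b,c$. It has $e-2$ parts. Since $a+b+c$ exceeds every part of $\lambda$, its block in a $\mu$-decomposition has two or three parts. If it has three, then all other blocks have one part, and this block is $(a,b,c)$.

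Suppose instead that this block is $(u,v)$. Then exactly one other block $(u',v')$ has two parts, and $w=u'+v'$ is a part of $\lambda$. Comparing parts gives
\[\{u,v,u',v'\}=\{a,b,c,w\}.\]
As $u',v'<w$, the parts $u',v'$ are two of $a,b,c$. So $b<w\leq a$, which forces $w=a=b+c$.

Thus, if $a\neq b+c$, then $Z_{\lambda,\mu}=Z_{(a,b,c)}$. This contradicts Lemma \ref{slice} and Lemma \ref{three}(1), and the claim follows. Hence $\lambda$ has at most three part sizes. Since $1$ is one of them, $\lambda$ has the stated form.

Now let $\lambda=(3^m,2^r,1^s)$ with $m,r\geq1$ and $s\geq2$. We exhibit a slice that is not Cohen--Macaulay, distinguishing three cases.

\medskip
\noindent Case 1: $r\geq2$. Take $\mu=(4,4,3^{m-1},2^{r-2},1^{s-1})$, which has $e-2$ parts. The block of each $4$ needs at least two parts, so every other block has one part. Therefore $Z_{\lambda,\mu}$ is the slice \eqref{two-surfaces}, which is not Cohen--Macaulay.

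\medskip
\noindent Case 2: $m=r=1$. Take $\mu=(7,1^{s-2})$. Then $Z_{\lambda,\mu}=Z_{(3,2,1,1)}$, and Lemma \ref{three}(2) applies.

\medskip
\noindent Case 3: $m\geq2$ and $r=1$. Take $\mu=(9,3^{m-2},1^{s-1})$. After removing the blocks $(1)$, we must distribute the parts of $(3^m,2,1)$ into blocks whose sums are divisible by $3$. So the parts $2$ and $1$ lie in the same block. With $\alpha=(3,3,2,1)$, we obtain
\[Z_{\lambda,\mu}=(Z_\alpha\times\{0\})\cup(Z_{(3,3,3)}\times W).\]
Here $W$ is the union of $m-2$ copies of the cusp $Z_{(2,1)}$ lying in different factors, and $W=\{0\}$ if $m=2$. Note that $Z_{(3,3,3)}\subset Z_\alpha$.

Let $S=\C[Z_{\lambda,\mu}]$, and let $K\subset S$ be the ideal of $Z_\alpha\times\{0\}$. Then $S/K=R_\alpha$. Restriction to $Z_{(3,3,3)}\times W$ identifies $K$ with
\[\C[p_2,p_3]\otimes\bigoplus_{j=1}^{m-2}\tau_j^2\,\C[\tau_j].\]
Here the $p_k$ are the coordinates of the first factor. On $Z_{(3,3,3)}$ we have $p_4=p_2^2/6$. Let $t\in S$ be the sum of the degree two coordinates of the $m-2$ factors that contain the cusps. Then $K$ is free over $\C[p_2,p_3,t]$, with $m-2$ generators in degree $2$ and $m-2$ generators in degree $3$. For $J=(p_2+t,p_3,p_4)$, it follows that
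\[H(K/JK)=H(K)\prod_{i=2}^4(1-q^i)=(m-2)(q^2+q^3+q^4+q^5).\]
Denote this polynomial by $k(q)$. Since $t\in K$, there is an exact sequence
\begin{equation}\label{KS}
K/JK\longrightarrow S/J\longrightarrow R_\alpha/(p_2,p_3,p_4)\longrightarrow0.
\end{equation}
In particular, $J$ is generated by a homogeneous system of parameters of $S$.

Suppose that $S$ is Cohen--Macaulay. Then
\[H(S/J)=H(S)\prod_{i=2}^4(1-q^i)=k(q)+h_\alpha(q).\]
Together with \eqref{KS}, this gives the upper bound in \eqref{bound}. It also shows that the coefficients of $h_\alpha$ are nonnegative in degrees at least $6$. The ring $R_\alpha$ contains the polynomial ring $\C[p_2,p_3,p_4]$ and agrees with it in degrees at most $4$. Hence $h_\alpha=1+c_5q^5+O(q^6)$ with $c_5\geq0$. So \eqref{bound} holds, contrary to Lemma \ref{three}(3). \qed

\section{Proof of Theorem \ref{picard}}

Throughout this section, $\lambda=((b+1)^m,b^r,1^s)$ satisfies the hypotheses of Theorem \ref{picard}, and $X=X_\lambda$ is Cohen--Macaulay. We use the classical topology. The plan is to construct a class in $H^2(X,\mathbb Z)$ and to show that the cusps of $X$ prevent it from being the Chern class of a line bundle. A similar mechanism underlies the non-projective double plane in \cite[Chapter III, Exercise 5.9]{Hartshorne}.

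Consider the morphism
\[\widetilde\varphi\colon Y_\lambda=\PP^m\times\PP^r\times\PP^s\longrightarrow\PP^{m+r},\qquad (G_{b+1},G_b,G_1)\longmapsto G_{b+1}G_b.\]

\begin{lem}\label{descend}
There is a continuous map $\varphi\colon X\to\PP^{m+r}$ such that $\widetilde\varphi=\varphi\circ\nu$.
\end{lem}

\pf Since $\nu$ is a continuous surjection of compact Hausdorff spaces, it is enough to show that $\widetilde\varphi$ is constant on each fiber $\nu^{-1}(F)$.

If $F$ has $e$ distinct roots, the fiber is a point. Suppose that $F$ has $e-1$ distinct roots, with multiplicities obtained by merging $u$ and $v$. By Lemma \ref{divisor}, the fiber has more than one point only if $u+v$ is a part of $\lambda$. As $b\geq3$ or $s=1$, this forces $\{u,v\}=\{b,1\}$. The points of the fiber then correspond to the choice of one root of multiplicity $b+1$ to be split as $(b,1)$. For every choice, $G_{b+1}G_b$ is the product of the distinct linear factors of $F$ of multiplicity $b$ or $b+1$. So $\widetilde\varphi$ is constant on this fiber as well.

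Now let $F$ be arbitrary, and suppose that $\widetilde\varphi$ is not constant on $\nu^{-1}(F)$. Split the fiber into two nonempty sets, the first consisting of the points where $\widetilde\varphi$ takes one chosen value. Let $A$ and $A'$ be the images under $\nu$ of the germs of $Y_\lambda$ along the two sets. These are analytic germs of pure dimension $e$, and their union is the germ of $X$ at $F$. By continuity, a point of $A\cap A'$ close to $F$ has two preimages at which $\widetilde\varphi$ takes different values. By the previous paragraph, such a point has at most $e-2$ distinct roots. Hence $\dim(A\cap A')\leq e-2$, contrary to Theorem \ref{connected}. \qed

\medskip
\noindent{\it Proof of Theorem \ref{picard}.} Suppose that $H^2(X,\OO_X)=0$. By GAGA, the same holds for the sheaf of holomorphic functions. The exponential sequence then shows that every class in $H^2(X,\mathbb Z)$ is the Chern class of a holomorphic line bundle. Choose a line bundle $\mathcal L$ whose Chern class is the pullback of the hyperplane class under $\varphi$.

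Fix nonzero forms $G,G',G''$ of degrees $m,r-1,s-1$, and define
\[\psi\colon\PP^1\times\PP^1\longrightarrow X,\qquad (L,L')\longmapsto L^bL'\cdot G^{b+1}(G')^bG''.\]
Then $\varphi(\psi(L,L'))=LGG'$. A line bundle on $\PP^1\times\PP^1$ is determined by its Chern class, so $\psi^*\mathcal L\cong\OO(1,0)$.

Write $L=x-uy$ and $L'=x-vy$, and put $\theta=\partial_u-b\,\partial_v$. We have
\[\theta(L^bL')=by\,L^{b-1}(L-L'),\]
which vanishes when $u=v$. Consequently, for every local holomorphic function $g$ on $X$,
\begin{equation}\label{quasi}
\theta(g\circ\psi)=0\quad\text{on the diagonal }u=v.
\end{equation}
This is the quasi-invariance condition of Sergeev and Veselov \cite{SV}.

Let $\sigma$ be a section of $\OO(1,0)$ whose zero divisor is $u=\infty$. For a local generator $\eta$ of $\mathcal L$, write $\psi^*\eta=f_\eta\,\sigma$. The function $f_\eta$ is holomorphic and nonzero wherever it is defined and $u$ is finite. Set
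\[\Gamma(u)=\frac{\theta f_\eta}{f_\eta}(u,u).\]
Two generators differ by a unit on $X$. Thus, by \eqref{quasi}, $\Gamma$ does not depend on $\eta$, and it is an entire function.

Finally, take a generator near $\psi(\infty,\infty)$. Then $f_\eta=u\,f(1/u,1/v)$, where $f$ is holomorphic near the origin and $f(0,0)\neq0$. Therefore
\[\Gamma(u)=\frac1u+O\Bigl(\frac1{u^2}\Bigr)\qquad\text{as }u\to\infty.\]
This contradicts Liouville's theorem. Hence $H^2(X,\OO_X)\neq0$. This group is the degree zero part of the third local cohomology module of $B_\lambda$ at the irrelevant ideal, so $B_\lambda$ has depth at most $3$. \qed

\section{Proof of Theorem \ref{double}}

In this section, $\lambda=(2^r,1^s)$ with $r,s\geq2$. Thus $X_\lambda$ has dimension $e=r+s$ and codimension $r$. The argument compares the two leading coefficients of its Hilbert polynomial with the fastest possible growth of an Artinian algebra on $r$ generators.

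\begin{lem}\label{hilbert}
The Hilbert polynomial of $X_\lambda$ is $\frac{2^r}{r!\,s!}(k^e+\kappa k^{e-1}+\cdots)$, where
\begin{equation}\label{kappa}
\kappa=\frac{r(r+1)}4+\frac{s(s+1)}2-\frac{2rs(s-1)}{r+1}-\frac{3rs}2.
\end{equation}
\end{lem}

\pf For any partition $\mu$, the pullback of $\OO(1)$ to $Y_\mu$ has degree $j$ on the factor $\PP^{m_j(\mu)}$. Hence the leading coefficient of the Hilbert polynomial of $X_\mu$ is $\prod_jj^{m_j(\mu)}/m_j(\mu)!$. Moreover,
\[\chi(\OO_{X_\lambda}(k))=\binom{2k+r}{r}\binom{k+s}{s}-\chi(\mathcal Q(k)).\]
The product of binomial coefficients accounts for the first two terms of \eqref{kappa}. By Lemma \ref{divisor}, the sheaf $\mathcal Q$ has generic length $r$ along $X_{(2^{r+1},1^{s-2})}$, length $1$ along $X_{(3,2^{r-1},1^{s-1})}$, and length $0$ along $X_{(4,2^{r-2},1^s)}$. Divided by $2^r/(r!\,s!)$, the leading coefficients for the first two of these divisors are $2s(s-1)/(r+1)$ and $3rs/2$. This gives the last two terms. \qed

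\begin{lem}\label{artinian}
Let $A$ be a graded quotient of a polynomial ring in $r$ variables of degree one, with $0<D=\dim_\C A<\infty$. Put
\[\overline h=\frac1D\sum_ii\dim A_i,\qquad t_0=\frac{r+1}r\,\overline h.\]
Then $D\leq\binom{t_0+r}{r}$.
\end{lem}

\pf For every integer $T\geq0$,
\[D\overline h=\sum_{j\geq0}(D-\dim A_{\leq j})\geq\sum_{j=0}^{T-1}\Bigl(D-\binom{j+r}r\Bigr)=TD-\binom{T+r}{r+1}.\]
Denote the last expression by $g(T)$. It is a concave function of the real variable $T\geq0$. Let $t\geq0$ be the real number with $\binom{t+r}r=D$. Then
\[g(t)=g(t+1)=\frac r{r+1}\,tD.\]
Choosing an integer $T$ in $[t,t+1]$, we obtain $\overline h\geq rt/(r+1)$. That is, $t\leq t_0$. \qed

\begin{lem}\label{inequality}
For $r,s\geq2$ and
\begin{equation}\label{t0}
t_0=2s+\frac{r+1}2-\frac{r^2-1}{4(r+s)},
\end{equation}
we have $\prod_{i=1}^r(2s+2i)>\prod_{i=1}^r(t_0+i)$.
\end{lem}

\pf Put
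\[C=2s+r+1,\qquad u_i=i-\frac{r+1}2,\qquad\epsilon=\frac{r^2-1}{4(r+s)},\qquad w=\frac{r^2}{C^2}<1.\]
Then $2s+2i=C+2u_i$ and $t_0+i=C-\epsilon+u_i$, and all these numbers are positive.

The intervals $[2u_i-1,2u_i+1]$ tile $[-r,r]$. By the concavity of the logarithm,
\[\frac1r\sum_{i=1}^r\log\frac{C+2u_i}C\geq\frac1{2r}\int_{-r}^r\log\Bigl(1+\frac zC\Bigr)dz=-\sum_{j\geq1}\frac{w^j}{2j(2j+1)}.\]
Since $\sum_{j\geq2}1/(2j(2j+1))=\frac56-\log2<\frac17$, we get
\begin{equation}\label{lower}
\frac1r\sum_{i=1}^r\log\frac{C+2u_i}C\geq-\frac w6-\frac{w^2}7.
\end{equation}

On the other hand, the $u_i$ are symmetric about $0$, and their mean square is $(r^2-1)/12\geq r^2/16$. Hence
\begin{align*}
\frac1r\sum_{i=1}^r\log\frac{C-\epsilon+u_i}C&=\log\Bigl(1-\frac\epsilon C\Bigr)+\frac1{2r}\sum_{i=1}^r\log\Bigl(1-\frac{u_i^2}{(C-\epsilon)^2}\Bigr)\\
&\leq\log\Bigl(1-\frac\epsilon C\Bigr)-\frac w{32}.
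\end{align*}
As $C/(r+s)\geq1+1/r$ and $r\geq2$, we have
\[\frac\epsilon C=\frac w4\Bigl(1-\frac1{r^2}\Bigr)\frac C{r+s}\geq\frac w4\Bigl(1-\frac1{r^2}\Bigr)\Bigl(1+\frac1r\Bigr)\geq\frac w4.\]
Using $\log(1-w/4)\leq-w/4-w^2/32$, we arrive at
\begin{equation}\label{upper}
\frac1r\sum_{i=1}^r\log\frac{C-\epsilon+u_i}C\leq-\frac{9w}{32}-\frac{w^2}{32}.
\end{equation}
The right-hand side of \eqref{lower} exceeds that of \eqref{upper} by $\frac{11}{96}w-\frac{25}{224}w^2$. This is positive, because $0<w<1$ and $\frac{11}{96}>\frac{25}{224}$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{double}.} Suppose that there is such an ACM subscheme. The quotient of its coordinate ring by $e+1$ general linear forms is an algebra $A$ as in Lemma \ref{artinian}. The Hilbert polynomial of the subscheme is
\[\sum_i\dim A_i\binom{k-i+e}e=\frac D{e!}\Bigl(k^e+e\Bigl(\frac{e+1}2-\overline h\Bigr)k^{e-1}+\cdots\Bigr).\]
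Comparing with Lemma \ref{hilbert}, we find that
\[D=2^r\binom{r+s}r,\qquad\overline h=\frac{e+1}2-\frac\kappa e=\frac{2rs}{r+1}+\frac r2-\frac{r(r-1)}{4(r+s)}.\]
So $\frac{r+1}r\overline h$ is the number $t_0$ in \eqref{t0}. Multiplying the inequality of Lemma \ref{artinian} by $r!$ gives
\[\prod_{i=1}^r(2s+2i)\leq\prod_{i=1}^r(t_0+i),\]
contrary to Lemma \ref{inequality}. \qed

\medskip
For example, let $\lambda=(2,2,1,1)$. The algebra $A$ would have two generators, dimension $24$, and $\sum_ii\dim A_i=85$. But the smallest conceivable value of this sum comes from the Hilbert function $(1,2,3,4,5,6,3)$, and it is $88$.

\section{Proofs of Theorems \ref{main} and \ref{several}}

It remains to handle the partitions with no part equal to $1$. For these, the coordinate ring already fails Serre's condition $(S_2)$.

\begin{lem}\label{no-one}
If $e\geq2$ and every part of $\lambda$ is at least $2$, then the ideal $a_0B_\lambda$ has an embedded prime. In particular, $X_\lambda$ is not ACM.
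\end{lem}

\pf Let $\mathfrak p$ be a minimal prime of $a_0B_\lambda$. A general point of the corresponding divisor is a form with $e$ distinct roots, in which the factor $y$ has some multiplicity $j\geq2$. The variety $X_\lambda$ is smooth there. Nearby forms can be written as $(y-\tau x)^jG$, where $\tau$ is a local equation of the divisor and $G$ is not divisible by $y$. Thus $a_0$ vanishes to order $j$ along the divisor, and $a_1$ to order $j-1$. Since $2(j-1)\geq j$, we get $a_1^2\in a_0(B_\lambda)_{\mathfrak p}$.

If $a_0B_\lambda$ has no embedded prime, it follows that $a_1^2=a_0\sum_ic_ia_i$ in $B_\lambda$ for some constants $c_i$. Set $a_0=1$ and compare the terms of degree $2$ in the roots. This gives $a_1^2=c_2a_2$ on $M_\lambda$. On $Z_\lambda$ we have $a_1=0$, while $a_2=-p_2/2$ is not identically zero because $e\geq2$. So $c_2=0$, and $a_1$ vanishes on $M_\lambda$, which is false. \qed

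\medskip
\noindent{\it Proof of Theorem \ref{main}.} The projective space, the discriminant hypersurface and the rational normal curve are ACM. So is the tangent developable, by Theorem \ref{tangent}.

Conversely, suppose that $X_\lambda$ is ACM and that $\lambda$ is neither $(n)$ nor $(1^n)$. By Lemma \ref{no-one}, $\lambda$ has a part equal to $1$. Since $X_\lambda$ is Cohen--Macaulay, Proposition \ref{local} gives $\lambda=((b+1)^m,b^r,1^s)$ with $b\geq2$ and $r,s\geq1$. There are two possibilities.

\medskip
\noindent Case 1: $b\geq3$ or $s=1$. By Theorem \ref{picard}, $B_\lambda$ has depth at most $3$. Its dimension is $m+r+s+1$, so $m=0$ and $r=s=1$. Thus $\lambda=(n-1,1)$.

\medskip
\noindent Case 2: $b=2$ and $s\geq2$. Proposition \ref{local} gives $m=0$, and Theorem \ref{double} gives $r=1$. Thus $\lambda=(2,1^{n-2})$. \qed

\medskip
We turn to forms in more variables. For the Chow variety $X_{(1^n)}(V)$, the comparison of the coordinate ring with its normalization by means of plethysm is well known; see Brion \cite{Brion}.

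\medskip
\noindent{\it Proof of Theorem \ref{several}.} The Veronese variety $X_{(n)}(V)$ is ACM. The variety $X_{(1,1)}(V)$ consists of the symmetric matrices of rank at most $2$, and it is ACM by a theorem of Kutz \cite{Kutz}.

Conversely, suppose that $X=X_\lambda(V)$ is ACM, with coordinate ring $B$. Let $Y$ be the quotient of $\PP(V)^e$ by the permutations of factors with equal multiplicity. It is the normalization of $X$. Over the products of pairwise non-proportional $L_i$, the map $Y\to X$ is injective. It is also unramified there. Indeed, if $\sum_i\lambda_i\dot L_i/L_i$ is constant for some $\dot L_i\in V$, then it has no pole along $L_i=0$, so $\dot L_i$ is a multiple of $L_i$. The remaining points of $X$ have codimension at least $\dim V-1\geq2$. Hence $B$ is regular in codimension one, and it is normal by Serre's criterion. Therefore $X=Y$, and
\[B_k\cong\bigotimes_j\Sym^{m_j}\bigl(\Sym^{jk}V^*\bigr)\]
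as representations of $GL(V)$.

For $k=1$, the left-hand side is the irreducible representation $\Sym^nV^*$. If $\lambda$ has two different part sizes, the right-hand side contains $\Sym^aV^*\otimes\Sym^{n-a}V^*$ for some $0<a<n$, which is reducible. If $\lambda=(j^m)$ with $j,m\geq2$, it contains the Schur module of shape $(n-2,2)$. So $\lambda=(n)$ or $\lambda=(1^n)$.

Finally, let $\lambda=(1^n)$ with $n\geq3$. Then $B_2\cong\Sym^n(\Sym^2V^*)$ contains the Schur module of shape $(2n-4,2,2)$, which is nonzero as $\dim V\geq3$. But $B_2$ is a quotient of $\Sym^nV^*\otimes\Sym^nV^*$, whose constituents have at most two rows. This contradiction leaves only $\lambda=(n)$ and $\lambda=(1,1)$. \qed

\section{Concluding remarks}

By the Auslander--Buchsbaum formula, Theorem \ref{main} says that the minimal free resolution of $B_\lambda$ is longer than the codimension of $X_\lambda$ for every $\lambda$ outside the four families. The resolutions in those four families are known. Hence every case of the syzygy problem that is still open concerns a ring that is not Cohen--Macaulay.

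We have not determined the depth of $B_\lambda$ in general. Theorem \ref{picard} bounds it by $3$ for the loci that it covers, whereas the proof of Theorem \ref{double} does not identify a nonzero cohomology group. It would be interesting to find such a group explicitly for $(2^r,1^s)$. Also, Proposition \ref{local} is only a necessary condition, and we do not claim an answer to the local question of \cite{BCES}. Lastly, the proof of Theorem \ref{picard} is transcendental, and the classification in positive characteristic is not addressed here.

\end{document}
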